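# Gibbs Measures Created by Disorder in 1d Long-Range Chains: A Direct Proof via Second Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional integer-valued chain with quadratic interaction $J(n)\asymp n^{-\alpha}$, $\alpha>2$, has no Gibbs measure. We prove that an arbitrarily weak Gaussian random potential creates a continuum of Gibbs measures, at every temperature. This holds for $2<\alpha<5/2$ under random-bond disorder and for $2<\alpha<9/4$ under random-field disorder. The asymptotic slopes of these measures form a set of positive Hausdorff dimension in every interval. In particular, a directed polymer in $1+1$ dimensions acquires bi-infinite Gibbs measures once a weak power-law tail is added to its elasticity.

## 1 Introduction

This paper concerns the one-dimensional models with formal Hamiltonian

$$H(\phi)=\sum_{x<y}J(|x-y|)(\phi_x-\phi_y)^2-\varepsilon\sum_x V(x,\phi_x),$$

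where $J(n)\asymp n^{-\alpha}$ and $V$ is a quenched random potential. If $\phi_x\in\{-1,+1\}$, this is the long-range Ising chain in a random field. We take $\phi_x\in\mathbb Z$. The model is then the disordered long-range discrete Gaussian chain, an effective description of an interface in the planar long-range Ising model. Precise definitions are in Section 2.

For Ising spins, the exponent $\alpha=2$ separates two regimes. When $\alpha>2$, the interaction between two half-lines is finite and the Gibbs measure is unique [25]. Fröhlich and Spencer [17] proved phase transition at $\alpha=2$ with multiscale contours. Affonso, Bissacot, Corsini and Welsch [1] carried their argument to all $1<\alpha\le2$, without assuming $J(1)$ large, and asked what survives in a random field. The answer is that order persists for $\alpha<3/2$, by Ding, Huang and Maia [15], and is destroyed for $\alpha\geq3/2$, by Aizenman and Wehr [2].

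The exponent $2$ plays the same role for integer spins. There is a roughening transition at $\alpha=2$ [18, 19], and the chain is delocalized for $\alpha>2$ [12]. In the latter regime it has no Gibbs measure at all (Proposition 2.2). Delocalization for a disordered version of the chain is studied in [11].

In all these results, disorder works against order. We show that it can also produce Gibbs measures where there were none. Two potentials are considered. In the *random-bond* case, the variables $V(x,z)$ are independent standard Gaussians. In the *random-field* case, their increments in $z$ are. Let $\mathcal S$ be the random set of $\theta\in\mathbb R$ for which some Gibbs measure satisfies $\phi_x/x\to\theta$ as $|x|\to\infty$. We prove that, for all $\beta>0$ and $\varepsilon>0$, almost surely, every non-degenerate interval $I$ satisfies

$$\dim_H(\mathcal S\cap I)\geq\begin{cases}\dfrac{2(5-2\alpha)}{7-2\alpha}&\text{in the random-bond case, if }2<\alpha<5/2,\\[3mm] \dfrac{9-4\alpha}{6-2\alpha}&\text{in the random-field case, if }2<\alpha<9/4.\end{cases}$$

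The formal statements are Theorem 4.4 and Corollary 4.5. They concern integer spins. We do not prove the corresponding statement for the planar Ising model, nor that the two thresholds are optimal.

### 1.1 Some observations on the wandering exponent

A deformation of height $w$ and length $\ell$ costs an elastic energy $w^2\ell^{2-\alpha}$. It gains at most about $(\ell w^{\varrho})^{1/2}$ from the disorder, where $\varrho=0$ for random bonds and $\varrho=1$ for random fields. The Imry–Ma balance [21] suggests that the chain wanders by at most $\ell^{\zeta_0}$, where

$$\zeta_0=\frac{2\alpha-3}{4-\varrho}.\tag{1.1}$$

Suppose the wandering exponent is $\zeta$. At scale $\ell$ one can distinguish $\ell^{1-\zeta}$ slopes, and the chain with a given slope passes through the origin with probability $\ell^{-\zeta}$. The expected number of slopes that do so is $\ell^{1-2\zeta}$. This count is Newman's heuristic for the absence of bigeodesics when $\zeta>1/2$; see [3]. We make its converse rigorous for the chain. Our thresholds are exactly the condition $\zeta_0<1/2$.

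### 1.2 Comparison with the short-range case

With nearest-neighbor elasticity, the model is a directed polymer and one expects $\zeta=2/3$. Its Gibbs measures are called bi-infinite polymers, and their zero-temperature analogs are bigeodesics. The known results in the plane point to non-existence. Licea and Newman [23] excluded bigeodesics in typical directions. Non-trivial bigeodesics were excluded in solvable models in [4, 6], and non-trivial bi-infinite polymers by Busani and Seppäläinen [9]. Our theorem covers

$$J(n)=\mathbf 1_{\{n=1\}}+a\,n^{-\alpha}$$

for every $a>0$, so this picture is unstable under weak long-range perturbations.

The existence results closest to ours rest on other mechanisms. Interfaces of dimension at least three stay flat under weak disorder [5, 8], and bigeodesics exist in hyperbolic graphs [7]. Here the interface is one-dimensional, and its slope is selected by the disorder.

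### 1.3 Outline of the proof: a second-moment argument

We make the potential periodic, so that chains with many different slopes can be placed in the same environment. Three estimates are needed.

1. *Roughness.* The chain stays within $\ell^{\zeta}$ of a straight line at scale $\ell$, for every $\zeta>\zeta_0$. We shift the chain and the potential together. This device is used by Dembin, Elboim, Hadas and Peled [14] for ground states with short-range elasticity and real heights.

2. *Localization.* At every temperature, two independent samples with the same slope meet at a positive fraction of the sites. Measuring overlaps by Gaussian integration by parts goes back to Carmona and Hu [10]. Testing the disorder along coarse corridors is in the spirit of Lacoin [22].

3. *Contacts.* Two chains whose slopes differ by $\delta$ can touch only along a stretch of length $|\delta|^{-1/(1-\zeta)}$ each time they cross.

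When $\zeta<1/2$, the third estimate gives a second-moment bound over slopes, as in Córdoba's argument for the Kakeya problem [13]. With positive probability, many slopes then have a chain that sits at the origin with thermal probability bounded below. These chains converge to Gibbs measures.

Section 2 contains the definitions and the multiscale decomposition. Section 3 proves the first two estimates. Section 4 proves the third and the main theorem.

## 2 Preliminaries

Fix $\alpha>2$ and a function $J$ with $c_Jn^{-\alpha}\le J(n)\le C_Jn^{-\alpha}$ for all $n\geq1$, where $c_J>0$. Write $J_{xy}=J(|x-y|)$. Let $(\eta(x,z))_{x,z\in\mathbb Z}$ be independent standard Gaussian variables, with expectation $\mathbb E$. The two potentials are:

- **Random bond** ($\varrho=0$): $V(x,z)=\eta(x,z)$.
- **Random field** ($\varrho=1$): $V(x,0)=0$ and $V(x,z+1)-V(x,z)=\eta(x,z)$.

The configuration space is

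$$\Omega=\Big\{\phi\in\mathbb Z^{\mathbb Z}:\ \sum_x|\phi_x|(1+|x|)^{-\alpha}<\infty\Big\}.$$

For finite $\Lambda\subset\mathbb Z$, define

$$H_\Lambda(\phi)=\sum_{\{x,y\}\subset\Lambda}J_{xy}(\phi_x-\phi_y)^2+\sum_{x\in\Lambda,\ y\notin\Lambda}J_{xy}(\phi_x^2-2\phi_x\phi_y)-\varepsilon\sum_{x\in\Lambda}V(x,\phi_x).$$

Almost surely, $V(x,z)=O(|z|)$ for each $x$, so $e^{-\beta H_\Lambda}$ is summable in $\phi_\Lambda$. A probability measure $\mu$ on $\Omega$ is a *Gibbs measure* if, for every finite $\Lambda$, the conditional law of $\phi_\Lambda$ given $\phi_{\Lambda^c}$ is proportional to $e^{-\beta H_\Lambda}$.

### 2.1 Gibbs measures and local shifts

Let $\delta_x$ be the indicator of $\{x\}$, and set

$$\Delta_x^\pm(\phi)=H_{\{x\}}(\phi\pm\delta_x)-H_{\{x\}}(\phi)=\sum_{y\neq x}J_{xy}\big(1\pm2(\phi_x-\phi_y)\big)-\varepsilon\big[V(x,\phi_x\pm1)-V(x,\phi_x)\big].$$

**Lemma 2.1.** *Let $\mu$ be a probability measure on $\Omega$. Suppose that*

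$$\int f(\phi\pm\delta_x)\,e^{-\beta\Delta_x^\pm(\phi)}\,d\mu\le\int f\,d\mu\tag{2.1}$$

*for every $x$, both signs, and every cylinder indicator $f=\mathbf 1_{\{\phi_\Lambda=a\}}$. Then $\mu$ is a Gibbs measure.*

*Proof.* Inequality (2.1) compares two measures on cylinders, so it extends to all measurable $f\geq0$. Apply it, with the opposite sign, to the function $f(\phi\pm\delta_x)e^{-\beta\Delta_x^\pm(\phi)}$. This gives the reverse inequality, so (2.1) is an equality. By iteration, for every integer-valued $\psi$ supported in $\Lambda$,

$$\int f(\phi+\psi)\,e^{-\beta[H_\Lambda(\phi+\psi)-H_\Lambda(\phi)]}\,d\mu=\int f\,d\mu.\tag{2.2}$$

Taking $f=\mathbf 1_{\{\phi_\Lambda=a+\psi\}}\,g(\phi_{\Lambda^c})$ identifies the ratios of the conditional probabilities given $\phi_{\Lambda^c}$. ∎

Conversely, every Gibbs measure satisfies (2.2). The next statement follows from the classical argument of Fröhlich and Pfister [16]; compare [12]. It is included only for contrast.

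**Proposition 2.2.** *If $\varepsilon=0$, there is no Gibbs measure.*

*Proof.* If a Gibbs measure exists, an extremal one $\mu$ exists [20, Chapter 7]. For $\Lambda=[-n,n]$ and $\psi=\mathbf 1_\Lambda$,

$$H_\Lambda(\phi+\psi)+H_\Lambda(\phi-\psi)-2H_\Lambda(\phi)\le2K,\qquad K=2\sum_{j\geq1}jJ(j)<\infty.$$

By (2.2) and convexity of the exponential, $\mu(E+1)+\mu(E-1)\geq2e^{-\beta K}\mu(E)$ for every cylinder $E$, and hence for every event. The images of $\mu$ under $\phi\mapsto\phi\pm1$ are extremal Gibbs measures, and distinct extremal measures are mutually singular. Thus $\mu$ equals one of these images. The law of $\phi_0$ is then a translation-invariant probability on $\mathbb Z$, which is impossible. ∎

From now on, $\beta>0$, $\varepsilon>0$ and $\zeta_0<\zeta<1/2$, with $\zeta_0$ given by (1.1). In particular $\alpha<5/2$, which implies

$$\alpha-2<\zeta_0.\tag{2.3}$$

Constants $c,C>0$ may depend on $J,\beta,\varepsilon,\zeta$. They never depend on the period, the slope or the scale introduced below.

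### 2.2 Periodic chains with a given slope

Let $M\geq2$ be an integer and $L=2^M$. Identify the torus $\mathbb Z_L\times\mathbb Z_M$ with the integer points of $(-L/2,L/2]\times(-M/2,M/2]$, and define a potential $V_M$ on it as follows.

- In the random-bond case, $V_M=\eta$.
- In the random-field case, let $\bar\eta_M(x)$ be the average of $\eta(x,\cdot)$ over $\mathbb Z_M$. Then $V_M(x,\cdot)$ is the function on $\mathbb Z_M$ with sum zero and increments $\eta(x,z)-\bar\eta_M(x)$.

We extend $V_M$ periodically to $\mathbb Z^2$. Its $L$ columns are independent and identically distributed, and each is stationary in $z$. Consequently, for every $\psi:\mathbb Z_L\to\mathbb Z$,

$$\big(V_M(x,z+\psi_x)\big)_{x,z}\ \text{ has the same law as }\ V_M.\tag{2.4}$$

For a slope $\theta=kM/L$ with $k\in\mathbb Z$, let

$$\Omega_\theta=\{\phi\in\mathbb Z^{\mathbb Z}:\ \phi_{x+L}=\phi_x+kM\text{ for all }x\}.$$

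If $\phi\in\Omega_\theta$, then $u_x=\phi_x-\theta x$ is a function on $\mathbb Z_L$. We write $\bar u$ for its average. All norms are taken on $\mathbb Z_L$. Define

$$Q(u)=\sum_{x\in\mathbb Z_L}\sum_{n\geq1}J(n)(u_{x+n}-u_x)^2,\qquad V_M(\phi)=\sum_{x\in\mathbb Z_L}V_M(x,\phi_x),\qquad W(\phi)=e^{-\beta Q(u)+\beta\varepsilon V_M(\phi)}.$$

For $\phi,\gamma\in\Omega_\theta$, with the convention $0^0=1$,

$$\operatorname{Var}\big(V_M(\phi)-V_M(\gamma)\big)\le2L^{1-\varrho}\|\phi-\gamma\|_1^{\varrho}.\tag{2.5}$$

The weight $W$ is invariant under $\phi\mapsto\phi+M$. Let $\mu_\theta=W/Z_\theta$ be the resulting probability measure on the quotient of $\Omega_\theta$ by this map. When a representative is needed, we take the one with $0\le\bar u<M$. Congruences of heights are modulo $M$.

We write $\mathbf P$ and $\mathbf E$ for the joint law of the disorder and the sampled chains. Different chains are always independent given the disorder. This joint law is invariant under simultaneous horizontal or vertical translation of the chains and of $V_M$.

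### 2.3 Scales and coarse paths

A *scale* is a number $r\in\{2,4,\dots,L\}$. Let $\mathcal F_r$ be the space of real functions on $\mathbb Z_L$ whose Fourier modes $e^{2\pi ijx/L}$, with $-L/2<j\le L/2$, satisfy $L/(2r)<|j|\le L/r$. Its dimension $d_r$ lies between $L/(2r)$ and $2L/r$. These spaces are mutually orthogonal, both in $\ell^2$ and for $Q$.

The symbol of $Q$ is $2\sum_nJ(n)(1-\cos tn)\asymp|t|^{\alpha-1}$ for $|t|\le\pi$. Hence, for $f\in\mathcal F_r$ and $n\geq1$,

$$c\,r^{1-\alpha}\|f\|_2^2\le Q(f)\le C\,r^{1-\alpha}\|f\|_2^2,\qquad\|f(\cdot+n)-f\|_2\le C\min\{1,n/r\}\|f\|_2.\tag{2.6}$$

Write $u=\bar u+\sum_rw_r$ with $w_r\in\mathcal F_r$. Fix an orthonormal basis of each $\mathcal F_r$. Let $v_r\in\mathcal F_r$ be obtained by replacing each coordinate of $w_r$ by its integer part, so that

$$\|v_r-w_r\|_2^2\le d_r\le2L/r.\tag{2.7}$$

**Definition 2.3.** The *code* of $\phi$ at scale $r$ is $\mathsf c_r=\big(\lfloor\bar u\rfloor,(v_{r'})_{r'\geq r}\big)$. It determines the *coarse path* $\gamma^r\in\Omega_\theta$, given by

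$$\gamma^r_x=\Big\lfloor\theta x+\lfloor\bar u\rfloor+\sum_{r'\geq r}v_{r'}(x)\Big\rfloor.$$

Put $q(j)=\frac1{4(1+j^2)}$, so that $\sum_{j\in\mathbb Z}q(j)<1$. The *weight* $p(\mathsf c_r)$ is $1/M$ times the product of $q(j)$ over all the integer coordinates $j$ of the $v_{r'}$ with $r'\geq r$. The weights of all codes at scale $r$ sum to at most one.

We use the following standard bound on the gain from a random choice; see, for instance, [26].

**Lemma 2.4.** *Let $(Y_i)$ be a countable family of random variables with values in $[-\infty,\infty)$, and suppose that $\mathbf Ee^{Y_i/\lambda}\le e^{K_i}$ for some $\lambda>0$ and $K_i\geq0$. Let $p_i>0$ satisfy $\sum_ip_i\le1$. Then, for any random index $\iota$,*

$$\mathbf EY_\iota\le\lambda\,\mathbf E\big[K_\iota+\log(1/p_\iota)\big].$$

*Proof.* Pointwise, $Y_\iota/\lambda-K_\iota+\log p_\iota\le\log\sum_ip_ie^{Y_i/\lambda-K_i}$. The right-hand side has non-positive expectation by Jensen's inequality. ∎

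## 3 Estimates at a fixed slope

Fix $M$ and $\theta$, and define

$$a_r=\big(\mathbf E\|w_r\|_2^2/L\big)^{1/2},\qquad A=\max\Big\{2,\ \max_r a_r\,r^{-\zeta}\Big\}.$$

These numbers are finite. Indeed, $|V_M(\phi)|\le L\max|V_M|$, so the $\mu_\theta$-expectation of $Q(u)$ is at most a constant depending on $M$ times $1+\max|V_M|$. Our first goal is to bound $A$ uniformly.

### 3.1 Entropy estimates

**Lemma 3.1.** *For every scale $r$,*

$$\mathbf E\log\frac1{p(\mathsf c_r)}\le C\,\frac Lr\log(Ar),\qquad\mathbf E\|\phi-\gamma^r\|_1\le CLAr^\zeta.$$

*Proof.* By (2.7), $\mathbf E\|v_{r'}\|_2^2\le2La_{r'}^2+2d_{r'}$. By concavity of the logarithm, the coordinates of $v_{r'}$ contribute to the first expectation at most

$$d_{r'}\log\Big(4+\frac{4\,\mathbf E\|v_{r'}\|_2^2}{d_{r'}}\Big)\le C\,\frac L{r'}\log(Ar').$$

Sum over $r'\geq r$. The remaining term $\log M$ is absorbed by the elementary bound

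$$\log(AL)\le C\,\frac Lr\log(Ar).\tag{3.1}$$

For the second claim, observe that

$$|\phi_x-\gamma^r_x|\le2+\sum_{r'<r}|w_{r'}(x)|+\sum_{r'\geq r}|w_{r'}(x)-v_{r'}(x)|.$$

Now use $\|\cdot\|_1\le\sqrt L\,\|\cdot\|_2$, the definition of $A$, and (2.7). ∎

### 3.2 Energy estimates

Fix a scale $r$. We would like to erase the component $w_r$ from the chain, but only integer shifts are allowed. Let $U$ be uniform on $[0,1)$ and independent of everything else, and put

$$\psi_x=\lfloor U-v_r(x)\rfloor.$$

As $U$ increases, each $\psi_x$ jumps at most once. Hence there are at most $L+1$ possible functions $\psi$ for each $v_r$.

The next two lemmas bound the elastic energy released by this shift from below and from above.

**Lemma 3.2.** *We have*

$$\mathbf E\big[Q(u)-Q(u+\psi)\big]\geq cL\,r^{1-\alpha}a_r^2-CL\,\frac{a_r+1}r.$$

*Proof.* Let $E_U$ denote the average over $U$. Since $E_U\psi=-v_r$,

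$$E_UQ(u+\psi)=Q(u-v_r)+E_UQ(\psi+v_r).$$

The variable $\psi_{x+n}-\psi_x$ takes at most two consecutive integer values and has mean $v_r(x)-v_r(x+n)$. Its variance is therefore at most $|v_r(x+n)-v_r(x)|$. Using $\sum_nnJ(n)<\infty$ and (2.6), we get

$$E_UQ(\psi+v_r)\le\sum_{n\geq1}J(n)\|v_r(\cdot+n)-v_r\|_1\le\frac{C\sqrt L}r\,\|v_r\|_2.$$

By (2.7), the expectation of the right-hand side is at most $CL(a_r+1)/r$. Finally, orthogonality gives

$$Q(u)-Q(u-v_r)=Q(w_r)-Q(w_r-v_r)\geq c\,r^{1-\alpha}\|w_r\|_2^2-CL/r.\qquad∎$$

**Lemma 3.3.** *We have*

$$\mathbf E\big[Q(u)-Q(u+\psi)\big]\le CL\,r^{-1/2}(Ar^\zeta)^{\varrho/2}\log(Ar).$$

*Proof.* Let $D=\lceil\|\phi-\gamma^r\|_1\rceil$, and consider the random index $\iota=(\mathsf c_r,D,\psi)$. Give each possible value $i=(\mathsf c,D,\psi)$ the weight $p_i=p(\mathsf c)q(D)/(L+1)$. These weights sum to at most one. By Lemma 3.1, Jensen's inequality and (3.1),

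$$\mathbf E\log(1/p_\iota)\le C\,\frac Lr\log(Ar).\tag{3.2}$$

Fix a possible value $i$, and let $\gamma$ be its coarse path. Let $\mathcal C$ be the finite, non-empty set of chains having this code and this value of $D$. Define

$$X_i=\log\sum_{\phi\in\mathcal C}e^{-\beta Q(u+\psi)+\beta\varepsilon V_M(\phi)}-\log\sum_{\phi\in\mathcal C}e^{-\beta Q(u+\psi)+\beta\varepsilon V_M(\phi+\psi)}.$$

By (2.4), the two terms have the same law, so $\mathbb EX_i=0$.

Subtracting $\beta\varepsilon V_M(\gamma)$ from every exponent does not change $X_i$. After this subtraction, the gradient in $\eta$ of each logarithm is a convex combination of the gradients of its exponents. By (2.5), $X_i$ is therefore a Lipschitz function of $\eta$, with squared constant at most $C\Sigma_i$, where

$$\Sigma_i=L^{1-\varrho}\big(D+\|\psi\|_1\big)^\varrho.$$

Gaussian concentration gives $\mathbb Ee^{X_i/\lambda}\le e^{C\Sigma_i/\lambda^2}$ for all $\lambda>0$.

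Set $Y_i=\beta[Q(u)-Q(u+\psi)]$ if $\phi\in\mathcal C$, and $Y_i=-\infty$ otherwise. The second sum in $X_i$ equals $\sum_{\phi\in\mathcal C}W(\phi+\psi)$, which is at most $Z_\theta$. It follows that $\mu_\theta(e^{Y_i})\le e^{X_i}$. For $\lambda\geq1$, Jensen's inequality yields

$$\mathbf Ee^{Y_i/\lambda}\le\mathbb Ee^{X_i/\lambda}\le e^{C\Sigma_i/\lambda^2}.$$

Since $\|\psi\|_1\le L+\sqrt L\|v_r\|_2$, Lemma 3.1 shows that $\mathbf E\Sigma_\iota\le CL(Ar^\zeta)^\varrho$. Lemma 2.4 and (3.2) now give

$$\mathbf EY_\iota\le\frac{CL(Ar^\zeta)^\varrho}\lambda+C\lambda\,\frac Lr\log(Ar).$$

Choose $\lambda=r^{1/2}(Ar^\zeta)^{\varrho/2}$. ∎

**Proposition 3.4.** *Uniformly in $M$ and $\theta$, we have $A\le C$ and*

$$\mathbf E(u_{x+n}-u_x)^2\le Cn^{2\zeta}\qquad\text{for all }x\in\mathbb Z,\ n\geq1.$$

*Proof.* Combining Lemmas 3.2 and 3.3,

$$a_r^2\le Cr^{\alpha-2}(a_r+1)+Cr^{\alpha-3/2}(Ar^\zeta)^{\varrho/2}\log(Ar).$$

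By (2.3), the first term is at most $CAr^{2\zeta}$. The condition $\zeta>\zeta_0$ is equivalent to $\alpha-3/2+\varrho\zeta/2<2\zeta$, so the second term is at most $CA^{1/2}(\log A)\,r^{2\zeta}$. Taking the maximum over $r$ gives $A^2\le CA$.

By translation invariance, orthogonality and (2.6),

$$\mathbf E(u_{x+n}-u_x)^2=\frac1L\sum_r\mathbf E\|w_r(\cdot+n)-w_r\|_2^2\le C\sum_r\min\{1,n/r\}^2\,r^{2\zeta}\le Cn^{2\zeta}.\qquad∎$$

### 3.3 Localization at every temperature

Proposition 3.4 is only an upper bound on fluctuations, and it also holds without disorder. The next estimate is the one that needs $\varepsilon>0$.

**Proposition 3.5.** *There is $c_0>0$ such that, for all large $M$ and all $\theta$,*

$$\mathbb E\sum_{z\in\mathbb Z_M}\mu_\theta(\phi_0\equiv z)^2\geq c_0.$$

*Proof.* Let $r$ be a large scale, to be fixed independently of $M$, and put $h=\sqrt r$. Write $|z|_M$ for the distance from $z$ to $M\mathbb Z$, and let $T(z)=\max\{0,1-|z|_M/h\}$. To a code $\mathsf c$ at scale $r$, with coarse path $\gamma$, associate the following vector indexed by $\mathbb Z_L\times\mathbb Z_M$:

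$$\xi_{\mathsf c}(x,z)=\begin{cases}T(z-\gamma_x)&\text{if }\varrho=0,\\ T(z+1-\gamma_x)-T(z-\gamma_x)&\text{if }\varrho=1.\end{cases}$$

In both cases, adding $t\xi_{\mathsf c}$ to $\eta$ adds $t\,T(z-\gamma_x)$ to $V_M(x,z)$, up to a term that depends only on the column.

Let $S_{\mathsf c}=\sum_{x,z}\xi_{\mathsf c}(x,z)\eta(x,z)$. This is a centered Gaussian variable with variance at most $CLh$. Apply Lemma 2.4 with $\lambda=r^{3/4}$, together with Lemma 3.1 and the bound $A\le C$. For the code $\mathsf c_r$ of the sampled chain, we obtain

$$\mathbf ES_{\mathsf c_r}\le CL\,r^{-1/4}\log r.\tag{3.3}$$

We now compute the same expectation exactly. For a fixed code $\mathsf c$, Gaussian integration by parts gives

$$\mathbb E\big[S_{\mathsf c}\,\mu_\theta(\mathsf c_r=\mathsf c)\big]=\beta\varepsilon\,\mathbb E\operatorname{Cov}_{\mu_\theta}\Big(\mathbf 1_{\{\mathsf c_r=\mathsf c\}},\ \sum_{x\in\mathbb Z_L}T(\phi_x-\gamma_x)\Big).$$

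Let $\phi'$ be a second sample from $\mu_\theta$, and let $\gamma^r$ still denote the coarse path of $\phi$. Summing over $\mathsf c$,

$$\mathbf ES_{\mathsf c_r}=\beta\varepsilon\,\mathbf E\sum_{x\in\mathbb Z_L}\big[T(\phi_x-\gamma^r_x)-T(\phi'_x-\gamma^r_x)\big].\tag{3.4}$$

Since $T(z)\geq1-|z|/h$, Lemma 3.1 gives

$$\mathbf E\sum_xT(\phi_x-\gamma^r_x)\geq L\big(1-Cr^{\zeta-1/2}\big).$$

By (3.3) and (3.4), we can therefore fix $r$ so large that both $\sum_xT(\phi_x-\gamma_x^r)$ and $\sum_xT(\phi'_x-\gamma_x^r)$ have expectation at least $3L/4$.

As $0\le T\le1$, the expected number of sites where both terms are positive is at least $L/2$. At such a site, $|\phi_x-\phi'_x|_M\le2h$. By translation invariance and the Cauchy–Schwarz inequality,

$$\frac12\le\mathbf P\big(|\phi_0-\phi'_0|_M\le2h\big)\le(4h+1)\,\mathbb E\sum_{z\in\mathbb Z_M}\mu_\theta(\phi_0\equiv z)^2.\qquad∎$$

## 4 Existence of Gibbs measures

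### 4.1 Counting contacts

Given $B_0\geq1$, call a site $x$ *regular* for $\phi\in\Omega_\theta$ if

$$\sum_{|n|\le2^j}(u_{x+n}-u_x)^2\le B_0^2\,2^{j(1+2\zeta)}\qquad\text{for all }j\geq0.$$

Apply Proposition 3.4 with the smaller exponent $(\zeta+\zeta_0)/2$. By Markov's inequality and a sum over $j$, a given site fails to be regular with probability at most $C/B_0^2$. Fix an integer $B_0$ for which this is at most $c_1:=c_0/4$. Define the random variable

$$g_\theta=\mu_\theta(\phi_0\equiv0,\ 0\text{ is regular}).$$

**Lemma 4.1.** *For all large $M$ and all $\theta$,*

$$\mathbb E\big[g_\theta\mathbf 1_{\{g_\theta\geq c_1\}}\big]\geq c_1/M.$$

*Proof.* For $z\in\mathbb Z_M$, put $P_z=\mu_\theta(\phi_0\equiv z)$ and $G_z=\mu_\theta(\phi_0\equiv z,\ 0\text{ is regular})$. Then $G_z^2\geq P_z^2-2(P_z-G_z)$. Proposition 3.5 and the choice of $B_0$ give

$$\mathbb E\sum_zG_z^2\geq c_0-2c_1=2c_1.$$

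On the other hand, $\sum_zG_z^2\le c_1+\sum_zG_z\mathbf 1_{\{G_z\geq c_1\}}$. Each of the $M$ variables $G_z$ has the law of $g_\theta$, and the claim follows. ∎

Set $b=\zeta/(1-\zeta)$. The assumption $\zeta<1/2$ says exactly that $b<1$.

**Lemma 4.2.** *If $\theta,\theta'\in\frac ML\mathbb Z$ and $0<|\theta-\theta'|\le1$, then*

$$\mathbb E[g_\theta g_{\theta'}]\le CM^{-2}|\theta-\theta'|^{-b}.$$

*Proof.* Let $x$ and $y$ be distinct regular sites of one chain, and choose $j$ with $|x-y|\le2^j<2|x-y|$. The windows of radius $2^j$ around $x$ and $y$ share at least $2^j$ sites. The triangle inequality in $\ell^2$ on these sites gives

$$|u_x-u_y|\le4B_0|x-y|^\zeta.\tag{4.1}$$

Take $\phi\in\Omega_\theta$ and $\phi'\in\Omega_{\theta'}$, and write $\delta=\theta-\theta'=kM/L$. Call $x\in\mathbb Z$ a *contact* if $x$ is regular for both chains and $\phi_x\equiv\phi'_x$. Its *level* is the integer $(\phi_x-\phi'_x)/M$.

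If two contacts $x$ and $y$ have the same level, then (4.1) gives $|\delta||x-y|\le8B_0|x-y|^\zeta$. Each level therefore contains at most $C|\delta|^{-1/(1-\zeta)}$ contacts.

Translation by $L$ preserves contacts and adds $k$ to their level. So every class of contacts modulo $L$ has exactly one representative with level in $\{0,\dots,|k|-1\}$. The number of contacts in one period is thus at most

$$C|k|\,|\delta|^{-1/(1-\zeta)}=C\,\frac LM\,|\delta|^{-b}.$$

Now sample $\phi$ and $\phi'$ from $\mu_\theta$ and $\mu_{\theta'}$ in the same disorder. By horizontal invariance, $0$ is a contact with probability at most $C|\delta|^{-b}/M$. By vertical invariance, this probability equals $M\,\mathbb E[g_\theta g_{\theta'}]$. ∎

### 4.2 From periodic chains to Gibbs measures

Let $\mathcal S_\zeta(\eta)$ be the set of $\theta\in\mathbb R$ for which there is a Gibbs measure $\mu$ such that, $\mu$-almost surely,

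$$\sum_{|n|\le N}(\phi_n-\theta n)^2=O(N^{1+2\zeta})\qquad\text{as }N\to\infty.\tag{4.2}$$

Condition (4.2) implies $|\phi_n-\theta n|=O(|n|^{1/2+\zeta})$. In particular, $\phi_n/n\to\theta$ as $|n|\to\infty$.

We discard a null set of environments, so that for every $x$ we have $V(x,z)=O(|z|)$ and $\bar\eta_M(x)\to0$.

**Lemma 4.3.** *Fix $\eta$. Suppose that, along a sequence $M\to\infty$, there are slopes $\theta_M\to\theta$ with $g_{\theta_M}\geq c_1$. Then $\theta\in\mathcal S_\zeta(\eta)$.*

*Proof.* For $B\in\mathbb N$, let

$$K_B(\theta)=\Big\{\phi\in\mathbb Z^{\mathbb Z}:\ \sum_{|n|\le2^j}(\phi_n-\theta n)^2\le B^2\,2^{j(1+2\zeta)}\text{ for all }j\geq0\Big\}.$$

Let $m_{B,M}$ be the measure that gives mass $W(\phi)/Z_{\theta_M}$ to each $\phi\in\Omega_{\theta_M}\cap K_B(\theta_M)$. On this set $|\phi_0|\le B$, so for $M>2B$ it contains at most one representative of each class. Hence $m_{B,M}$ has total mass at most one. For $B\geq B_0$, its mass is at least $g_{\theta_M}\geq c_1$.

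For fixed $B$, all these measures live on a compact set $\{|\phi_n|\le C_B(1+|n|)\text{ for all }n\}$. Pass to a subsequence along which $m_{B,M}$ converges weakly to a measure $m_B$ for every $B$. Each $m_B$ is supported on $K_B(\theta)$, and $m_B$ increases with $B$. The limit $m=\lim_Bm_B$ has mass in $[c_1,1]$ and is carried by configurations in $\Omega$ satisfying (4.2).

It remains to verify (2.1) for $m$. Let $e_x$ be the indicator of $x+L\mathbb Z$. The map $\phi\mapsto\phi\pm e_x$ is a bijection of $\Omega_{\theta_M}$, and it sends $K_B(\theta_M)$ into $K_{B+2}(\theta_M)$. Moreover, $W(\phi\pm e_x)=W(\phi)e^{-\beta\Delta^\pm_{x,M}(\phi)}$, where

$$\Delta^\pm_{x,M}(\phi)=Q(e_x)\pm2\sum_{y\neq x}J_{xy}(\phi_x-\phi_y)-\varepsilon\big[V_M(x,\phi_x\pm1)-V_M(x,\phi_x)\big].$$

Here we replaced $u$ by $\phi$ in the sum. This is allowed because $\sum_{y\neq x}J_{xy}(x-y)$ converges absolutely and vanishes. It follows that, for every cylinder indicator $f$,

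$$\int f(\phi\pm e_x)\,e^{-\beta\Delta^\pm_{x,M}(\phi)}\,dm_{B,M}\le\int f\,dm_{B+2,M}.$$

On the compact set above, $\Delta_x^\pm$ is continuous, since $\sum_nnJ(n)<\infty$. Also $\Delta_{x,M}^\pm\to\Delta_x^\pm$ uniformly there, and $f(\phi\pm e_x)=f(\phi\pm\delta_x)$ for large $M$. Letting $M\to\infty$ and then $B\to\infty$ gives (2.1). By Lemma 2.1, the normalization of $m$ is a Gibbs measure. ∎

### 4.3 The second-moment argument proving phase transition

We use the energy criterion for Hausdorff dimension [24, Chapter 8]. If a compact set carries a non-zero finite measure $\nu$ with $\iint|t-t'|^{-\kappa}\,d\nu(t)\,d\nu(t')<\infty$, then its dimension is at least $\kappa$.

**Theorem 4.4.** *Let $J(n)\asymp n^{-\alpha}$ with $\alpha>2$, let $\beta>0$ and $\varepsilon>0$, and suppose that*

$$\frac{2\alpha-3}{4-\varrho}<\zeta<\frac12.$$

*Then, for almost every $\eta$ and every non-degenerate interval $I$,*

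$$\dim_H\big(\mathcal S_\zeta(\eta)\cap I\big)\geq\frac{1-2\zeta}{1-\zeta}.$$

*Proof.* Fix a compact interval $I$ of length in $(0,1]$, and fix $\kappa$ with

$$0<\kappa<1-b=\frac{1-2\zeta}{1-\zeta}.$$

Constants may now depend on $I$ and $\kappa$. Let $\Theta_M=I\cap\frac ML\mathbb Z$, so that $|\Theta_M|\asymp L/M$. Define a random measure on $I$ by

$$\nu_M=\frac M{|\Theta_M|}\sum_{\theta\in\Theta_M}g_\theta\mathbf 1_{\{g_\theta\geq c_1\}}\,\delta_\theta,$$

where $\delta_\theta$ is the unit mass at $\theta$. Its truncated energy is

$$\mathcal E_M=\iint\max\{|\theta-\theta'|,\,M/L\}^{-\kappa}\,d\nu_M(\theta)\,d\nu_M(\theta').$$

By Lemma 4.1, $\mathbb E\,\nu_M(I)\geq c_1$. Use Lemma 4.2 off the diagonal and $g_\theta\le1$ on it. Since $b+\kappa<1$ and $L=2^M$,

$$\mathbb E\,\mathcal E_M\le\frac C{|\Theta_M|^2}\sum_{\theta\neq\theta'}|\theta-\theta'|^{-b-\kappa}+CM^2\Big(\frac ML\Big)^{1-\kappa}\le C.$$

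We also have $\nu_M(I)^2\le\mathcal E_M$. The Paley–Zygmund and Markov inequalities therefore give constants $p>0$ and $K<\infty$ such that, for all large $M$, the event

$$E_M=\{\nu_M(I)\geq c_1/2,\ \mathcal E_M\le K\}$$

has probability at least $p$. The event $E$ that infinitely many $E_M$ occur also has probability at least $p$.

Fix $\eta\in E$. Along a subsequence on which $E_M$ occurs, $\nu_M$ converges weakly to a measure $\nu$ on $I$ of mass at least $c_1/2$. For each $t>0$,

$$\iint\max\{|\theta-\theta'|,t\}^{-\kappa}\,d\nu(\theta)\,d\nu(\theta')\le K.$$

Letting $t\downarrow0$ shows that $\nu$ has finite $\kappa$-energy, so its support has dimension at least $\kappa$. Every point of this support is a limit of slopes $\theta_M$ with $g_{\theta_M}\geq c_1$. By Lemma 4.3, the support is contained in $\mathcal S_\zeta(\eta)\cap I$.

Translating $\eta$ by a vector of $\mathbb Z^2$ translates the Gibbs measures and preserves (4.2), so it does not change $\mathcal S_\zeta$. The bound $\dim_H(\mathcal S_\zeta\cap I)\geq\kappa$ thus holds almost everywhere on the union of the translates of $E$. That union has probability one by ergodicity. To finish, intersect over rational $\kappa$ and over intervals with rational endpoints. ∎

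Measures with different slopes are mutually singular. Letting $\zeta\downarrow\zeta_0$ along a sequence gives the result announced in the introduction.

**Corollary 4.5.** *Let $2<\alpha<5/2$ in the random-bond case, or $2<\alpha<9/4$ in the random-field case. For every $\beta>0$ and every $\varepsilon>0$, the chain almost surely has a continuum of mutually singular Gibbs measures. In every non-degenerate interval, their slopes form a set of Hausdorff dimension at least*

$$\frac{2(5-2\alpha)}{7-2\alpha}\qquad\text{and}\qquad\frac{9-4\alpha}{6-2\alpha},$$

*respectively. For $\varepsilon=0$, there is no Gibbs measure.*

## 5 Concluding Remarks

A finite interaction between half-lines rules out coexistence for Ising spins, and it rules out Gibbs measures for the pure integer-valued chain. Corollary 4.5 shows that this principle fails once integer spins are placed in a random medium. The proof needs neither low temperature, nor strong disorder, nor a large $J(1)$.

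Three questions remain open here.

First, we expect the slopes to be exceptional, in the sense that a given slope almost surely carries no Gibbs measure.

Second, (1.1) is the predicted wandering exponent in the random-field case. We therefore conjecture that the threshold $9/4$ and the dimension $(9-4\alpha)/(6-2\alpha)$ are exact. For random bonds, (1.1) is only an upper bound, and Gibbs measures should persist somewhat beyond $5/2$.

Third, the same mechanism should produce interface Gibbs states at low temperature in the disordered planar long-range Ising model. A proof would have to control the thermal droplets in the bulk, which respond to the slowly decaying field of the interface. The multiscale contours of [1, 17] are a natural tool for that problem.
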